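\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sU}{\mathsf U}
\newcommand{\Rho}{\mathsf P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Twistor Spinors with Zero and Conformal Flatness\\ in Lorentzian Geometry}
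\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact smooth Lorentzian spin manifold of dimension $n\geq3$ is conformally flat if it carries a non-trivial twistor spinor with a zero. This was known for real-analytic metrics. Without compactness we prove conformal flatness on a full neighbourhood of every isolated zero. A compact manifold with an isolated zero is covered by the Einstein cylinder. The last two statements fail when the zeros form null geodesics. The proofs combine tractor calculus with recurrence for the flow of the Dirac current.
\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a time-oriented Lorentzian spin manifold with Dirac operator $\mathcal D$. A {\it twistor spinor}, or {\it conformal Killing spinor}, is a solution $\phi\not\equiv0$ of
\[
\nabla^{\mathcal S}_w\phi+\tfrac1n\,w\cdot\mathcal D\phi=0\qquad\text{for all } w\in TM.
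\]
Its {\it Dirac current} $V$ is a causal conformal Killing vector field with the same zeros as $\phi$. If a zero exists, then $V$ is essential. The Lorentzian Lichnerowicz conjecture therefore predicts that $M$, if compact, is conformally flat. In this article we prove this prediction for smooth metrics.

Leitner \cite{L09} showed that the zero set of $\phi$ consists either of isolated points or of null geodesics. Off a singular set, $g$ is then locally conformal to a static monopole or to a Brinkmann metric, respectively (cf.\ \cite{Lis} for other signatures). Frances \cite{F07} proved that $g$ is conformally flat on an open set with the zero in its closure, which settles the real-analytic case. Results of this kind hold for more general vector fields (cf.\ \cite{FM,CM,MN}), and for those the flat set need not contain a neighbourhood of the zero \cite[Section 6]{F07}. Frances and Melnick \cite[Section 1.1]{FM} asked whether a compact smooth manifold must be conformally flat if it has a conformal flow which is not relatively compact, but whose differential at some fixed point is. The recent global theorem of \cite{DFMPZ} on essential zeros again assumes analyticity.

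We answer the question of Frances and Melnick affirmatively for Dirac currents. Our proof uses that the adjoint tractor of $V$ is parallel, and it does not cover arbitrary conformal vector fields. We also decide the local problem: a smooth metric is conformally flat around every isolated zero of $\phi$, but not necessarily around a null geodesic of zeros. In particular, Leitner's non-flat $C^1$-example with an isolated zero \cite{L07} has no smooth counterpart, in contrast to the Riemannian situation (cf.\ \cite{KR}).

Several of our tools are adapted from elsewhere. Obtaining local symmetries from recurrence goes back to Gromov \cite{Gr}. For compact Brinkmann spaces, a reduction to locally homogeneous pieces and the use of connected hulls of discrete groups appear in \cite{MZ,HKMZ}. Our treatment of incomplete trajectories is inspired by Fried \cite{Fri}.

Section~\ref{S2} collects the tractor background, and Section~\ref{S3} treats isolated zeros. The remaining sections concern null geodesics of zeros on compact manifolds. We show that non-zero curvature forces recurrence (Section~\ref{S4}), construct an algebra of local symmetries (Section~\ref{S5}), and exclude its two possible types (Section~\ref{S6}). The results are summarised in Theorem~\ref{Th}.

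\section{Tractors and the Dirac current}\label{S2}

Throughout, $M$ is connected and without boundary, all data are $C^\infty$, and $Z:={\rm zero}(\phi)\neq\varnothing$. Conformal flatness is meant locally. Norms refer to auxiliary positive definite metrics, and $c,C$ denote positive constants.

The standard tractor bundle $\cT=\RR s_-\oplus TM\oplus\RR s_+$ has a metric of signature $(2,n)$, with $s_\pm$ null and $\langle s_-,s_+\rangle=1$. Its metric connection is
\begin{equation}\label{conn}
\nabla_ws_+=w,\qquad \nabla_w\zeta=\nabla^g_w\zeta-g(w,\zeta)s_--\Rho(w,\zeta)s_+,\qquad\nabla_ws_-=\Rho(w),
\end{equation}
where $\Rho$ is the Schouten tensor (cf.\ \cite{BEG}). The curvature $R$ annihilates $s_+$, and $R=0$ is equivalent to conformal flatness. We let $a\wedge b$ act by $v\mapsto\langle a,v\rangle b-\langle b,v\rangle a$.

Put $m=n-2$. The Cartan bundle $P(M)$ consists of the oriented and time-oriented tractor frames $(X,Y,l,k,E_1,\dots,E_m)$ with $X\in\RR_+s_+$ whose only non-zero products are $\langle X,Y\rangle=\langle l,k\rangle=\langle E_i,E_i\rangle=1$. The Cartan connection $\omega$ is the connection form of $\nabla$. The {\it velocity} of a curve of frames means its $\omega$-value. We identify $\xi\in\mathfrak{so}(2,n)$ with the {\it constant} vector field $\omega^{-1}(\xi)$. The bracket of two constant fields is $[\xi,\eta]-\kappa(\xi,\eta)$, where $\kappa$ is the curvature function.

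We use the following known facts.
\begin{enumerate}\itemsep=0pt
\item There is a parallel section $A$ of $\Lambda^2\cT$ with $A(s_+)\equiv V$ modulo $s_+$. At a zero, $A=\zeta\wedge s_+$ with $\zeta\neq0$ causal. If $\zeta$ is timelike, then $Z$ is discrete. If $\zeta$ is null, then $Z$ is a one-dimensional submanifold consisting of null geodesics \cite[Sections 4--6]{L09}.
\item Since $A$ is parallel, $R(V,\cdot)=0$, and the natural lift of $V$ to $P(M)$ has $\omega$-value $A$ (cf.\ \cite[Section 3]{Cap}).
\end{enumerate}
We write $\Fl^t$ for the flow of $V$ and for its lift, which preserves $\omega$.

\begin{lemma}\label{norec}
If $M$ is compact, there is no $\hat x\in P(M)$ with $\Fl^{t_j}(\hat x)\to\hat x$ and $|t_j|\to\infty$.
\end{lemma}

\begin{proof}
The flow commutes with the flows of all constant fields, so the convergence would propagate to every point of the connected manifold $P(M)$. But over a zero the orbit is $\hat p\exp(tA)$, which diverges.
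\end{proof}

\section{Isolated zeros}\label{S3}

Let $Z$ be discrete. Locally $A=\tau\wedge l$ with $\langle\tau,\tau\rangle=-1$ and $\langle l,l\rangle=\langle l,\tau\rangle=0$. Since $A^2=\langle l,\cdot\rangle l$, the tractor $l$ is parallel and unique up to sign. Put $\sigma=\langle l,s_+\rangle$ and $\theta=\langle\tau,s_+\rangle$. By \eqref{conn},
\begin{equation}\label{hess}
l=\sigma s_-+\grad\sigma+\beta s_+,\qquad{\rm Hess}\,\sigma=-\beta g-\sigma\Rho,\qquad d\beta=\Rho(\grad\sigma,\cdot).
\end{equation}
Thus $\{\sigma\neq0\}$ is dense, and $\tilde g=\sigma^{-2}g$ is Ricci-flat there (cf.\ \cite{BEG}). We have $\nabla\tau=\alpha\otimes l$ for a $1$-form $\alpha$. As $R$ annihilates $l$ and $A(s_+)=\theta l-\sigma\tau$, it annihilates $\tau$. Hence $\alpha$ is closed, and we may choose $\tau$ parallel. Then
\[
V=\theta\grad\sigma-\sigma\grad\theta,\qquad g(V,V)=-\sigma^2 .
\]
So $V$ is a unit Killing field of $\tilde g$ with dual form $-d(\theta/\sigma)$. This gives the local splitting $\tilde g=-dt^2+h$ of \cite{L09}, with $t=\theta/\sigma$ and $h$ Riemannian and Ricci-flat.

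Let $\nu=g(W,W)\in C^\infty(M)$ be the full contraction of the Weyl tensor. The function $\sigma^4\nu=|R^h|_h^2$ is constant along the orbits of $V$. The metric is conformally flat on an open set if and only if $\nu$ vanishes there.

\begin{proposition}\label{local}
The metric $g$ is conformally flat on a neighbourhood of any isolated zero $p$.
\end{proposition}

\begin{proof}
At $p$ we have $\sigma=\theta=0$, $d\sigma=0$ and $\beta\neq0$, and $d\theta$ is timelike. In a small Morse chart, $\{\sigma\neq0\}$ has two timelike components and one spacelike component. On the timelike ones $|\theta|$ is comparable to the distance from $p$. Moreover, $V(\theta)\neq0$ off $p$, and $\{\sigma=0\}$ is flow invariant. So each orbit starting near $p$ in a timelike component converges to $p$ in one time direction. Hence $\sigma^4\nu=0$ on it, and $W$ vanishes to infinite order at $p$.

Consider the spacelike hypersurface $\Sigma=\{\theta=0\}$ of dimension $d=n-1$, with induced metric $\bar h$. On $\Sigma\setminus\{p\}$ we have $h=\sigma^{-2}\bar h$. Let $y$ be normal coordinates of $\bar h$ at $p$. From $\langle l,\tau\rangle=0$ we get $g(\grad\sigma,\grad\theta)=O(\sigma)$ on $\Sigma$. With \eqref{hess} this gives ${\rm Hess}^{\bar h}\sigma=-\beta(p)\bar h+O(|y|^2)$, and therefore $\sigma=-\frac12\beta(p)|y|^2+O(|y|^4)$.

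In the coordinates $x=y/|y|^2$, a constant multiple of $h$ thus has the form $\delta_{ij}+O(|x|^{-2})$, with the corresponding bounds on derivatives. Let $\rho$ be the vector of components of $R^h$ in these coordinates. It decays faster than any power of $|x|$, together with its derivatives. The equation $\nabla^*\nabla R^h=R^h*R^h$ of Ricci-flat metrics yields, for the scalar Laplacian,
\[
|\Delta_h\rho|\leq C|x|^{-3}|\partial_x\rho|+C|x|^{-4}|\rho|.
\]
Put $\psi=|\sigma|^{1-d/2}$. Then $\Delta_{\bar h}\psi=O(\psi)$ and $\Delta_{\bar h}(\psi\rho)=\sigma^{-2}\psi\Delta_h\rho+\rho\Delta_{\bar h}\psi$. It follows that
\[
|\Delta_{\bar h}(\psi\rho)|\leq C\big(|\partial_y(\psi\rho)|+|\psi\rho|\big).
\]
By Aronszajn's theorem \cite{Ar}, a smooth vector-valued solution of this inequality with a zero of infinite order vanishes identically. So $R^h=0$ on $\Sigma$ near $p$, and $\tilde g$ is flat on an open part of the spacelike component. Riemannian Einstein metrics are analytic in harmonic coordinates \cite{DK}, so flatness spreads to the whole component.
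\end{proof}

\begin{proposition}\label{cyl}
If $M$ is compact and $Z$ is discrete, then the universal cover $\tilde M$ is conformally equivalent to the Einstein cylinder $\RR\times S^{n-1}$.
\end{proposition}

\begin{proof}
On $\{\sigma\neq0\}$ the flow preserves the finite measure $\nu^{n/4}d{\rm vol}_g$. It also preserves the ${\rm SO}(n-1)$-bundle of oriented $\tilde g$-orthonormal frames with first vector $V$, which embeds equivariantly in $P(M)$. If $\nu\not\equiv0$, Poincar\'e recurrence contradicts Lemma~\ref{norec}. So $g$ is conformally flat.

Consider the developing map $\tilde M\to\RR\times S^{n-1}$. In the cylinder the zeros are $p_j=(j\pi,(-1)^jo)$ for some $o\in S^{n-1}$. The components of $\{\sigma\neq0\}$ are copies $D_j$ of Minkowski space, with tips $p_{j\pm1}$ and spacelike infinity $p_j$. On each of them $V$ is a time translation.

Let $q\in\tilde M$ lie over a tip of $D_j$. The flow contracts compact subsets of $D_j$ to this tip. Hence the local inverse of the developing map at $q$ extends equivariantly to a section over $D_j$. Its image $D$ is a component of $\{\sigma\neq0\}$, and the same contraction shows that $D$ projects injectively to $M$. Now $M$ is covered by finitely many small charts, each meeting $\{\sigma\neq0\}$ in at most three components. Thus $\bar D$ is compact and maps onto $\bar D_j$. This map is injective, because each point of $\bar D_j$ has arbitrarily small neighbourhoods meeting $D_j$ in a connected set. So we have a continuous section over $\bar D_j$ through $q$.

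Its value at $p_j$ determines sections over $\bar D_{j\pm1}$ in the same way. They agree with the given one on the connected sets $\bar D_j\cap\bar D_{j\pm1}$. By induction the developing map has a global continuous section, so it is a diffeomorphism.
\end{proof}

\section{Adapted frames and recurrence}\label{S4}

From now on until Theorem~\ref{Th}, $M$ is compact and $Z$ consists of null geodesics. Then $A$ spans a parallel, totally null plane bundle $\cP\subset\cT$, and $\cP^\perp/\cP$ is positive definite. The set $Z$ is given by $s_+\in\cP$, or equivalently by $A(s_+)=0$. Its complement $M^*$ is connected.

We call a frame {\it adapted} if $A=Y\wedge l$. The adapted frames form a principal bundle $\hat M\to M^*$ with connected group $Q$. A hat will denote preimages in $\hat M$. The form $\omega$ restricts to a parallelism of $\hat M$ with values in the centraliser $\fg$ of $\sA=Y\wedge l$. In terms of the standard frame, and with $E_e=\sum e_iE_i$ for $e\in\RR^m$, we put
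\[
\sU=Y\wedge k,\quad e^-=Y\wedge E_e,\quad e^+=l\wedge E_e,\quad\sB=l\wedge X,\quad\sD=Y\wedge X+k\wedge l.
\]
The eigenspaces of ${\rm ad}\,\sD$ in $\fg$ are
\[
\fg_{-2}=\RR\sU,\qquad\fg_{\pm1}=\{e^\pm\},\qquad\fg_0=\RR\sD\oplus\mathfrak{so}(m)\oplus\RR\sA,\qquad\fg_2=\RR\sB,
\]
and we have
\begin{equation}\label{br}
[\sB,\sU]=\sD,\qquad[e^+,\sU]=e^-,\qquad[e^-,\sB]=e^+,\qquad[e^-,\mu^+]=\langle e,\mu\rangle\sA .
\end{equation}
Only the multiples of $\sA$ act trivially on $\cP^\perp$. Write $\fg^i=\bigoplus_{j\geq i}\fg_j$. The constant field $\sA$ is the lift of $V$, and $\fg^0$ generates the action of $Q\times\RR$ on $\hat M$. Moreover, $\kappa(\fg^0,\cdot)=0$, and $\kappa$ takes values in $\mathfrak{so}(m)\oplus\fg^1$.

The distribution $\fg^{-1}$ is integrable and projects to $V^\perp$. A union of leaves of $V^\perp$ is called {\it saturated}. The subspace $\fh=\fg_{-1}\oplus\RR\sA\oplus\fg_1$ is an ideal of $\fg$, and $\fa=\RR\sA\oplus\fg^1$ is an abelian ideal of $\fg^{-1}$. If $\Psi$ is the time-$s$ map of a constant field $\xi\in\fg^{-1}$, then its domain is $\exp\fa$-invariant and
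\begin{equation}\label{comm}
\Psi(\hat x\exp\beta)=\Psi(\hat x)\exp(e^{-s\,{\rm ad}\,\xi}\beta),\qquad\beta\in\fa.
\end{equation}
The {\it scale} of an adapted frame is $\lambda=\langle s_+,Y\rangle>0$. We have $X=s_+/\lambda$ and $l=A(s_+)/\lambda$. The fields $\sU$ and $e^-$ project to the tangent vectors $\lambda k$ and $\lambda E_e$ (modulo $s_+$).

The next lemma is a form of the theorem of Frances \cite{F07}. Write $A(s_+)=V+\beta s_+$ and $M_\varepsilon=\{|V|<\varepsilon|\beta|\}\subset M^*$.

\begin{lemma}\label{wand}
For small $\varepsilon$, the open set $M_\varepsilon$ is conformally flat, consists of wandering points, and has $Z$ in its closure.
\end{lemma}

\begin{proof}
For $y\in M_\varepsilon$, let $\gamma$ be the null geodesic with $\gamma'(0)=V(y)/\beta(y)$. By \eqref{conn}, the parallel transport of $A(s_+)/\beta$ along $\gamma$ is $-a\gamma'+a's_+$, where
\[
a''+\Rho(\gamma',\gamma')a=0,\qquad a(0)=-1,\quad a'(0)=1.
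\]
For small $\varepsilon$, $a$ has a first zero $t_0$ near $1$, depending continuously on $y$, and $\gamma(t_0)\in Z$. For any parallel tractor $v\in\cP^\perp$ along $\gamma$, orthogonality to $-a\gamma'+a's_+$ makes $\langle s_+,v\rangle$ a constant multiple of $a$. So parallel transport of $Y,l,E_i$ gives adapted frames over $\gamma([0,t_0))$, with velocity in $\RR\sA$ and $\lambda\to0$.

This segment is therefore a half-orbit converging to $Z$. By Dini's theorem the convergence is locally uniform in $y$, so $y$ is wandering. The vector $k$ of these frames is $k_0-\lambda^{-1}\langle k_0,s_+\rangle Y$ with $k_0$ parallel, so $\lambda k$ is bounded. Evaluating $R(\lambda k,\lambda E_i)$ and $R(\lambda E_i,\lambda E_j)$ on $\cP^\perp$ gives $\kappa=O(\lambda)$. Since $\kappa$ is flow invariant, it vanishes.

Finally, take a null geodesic from a zero which is not tangent to $Z$. The parallel transport of $s_+$ along it lies in $\cP\cap s_+^\perp$, so it is proportional to $A(s_+)$. It is also close to $s_+$. Hence the geodesic enters $M_\varepsilon$ immediately.
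\end{proof}

{\it We assume from now on that $\kappa\not\equiv0$, and seek a contradiction.} Let $\kappa_j$ be the component of $\kappa$ of lowest $\sD$-weight which is not identically zero. Then $j\geq2$, and $\kappa_j$ is $\exp\fa$-invariant. So $|\kappa_j|^{1/j}=\lambda f_0$ for a function $f_0$ on $M^*$. Let $S$ be the union of the leaves of $V^\perp$ which meet $\{f_0>0\}$. This set is open. We call $\hat x$ {\it recurrent} if $\hat x\exp\beta_i\to\hat x$ for some sequence $\beta_i\to\infty$ in $\fa$.

\begin{lemma}\label{rec}
Recurrent frames are dense in $\hat S$, and $S\cap M_\varepsilon=\varnothing$.
\end{lemma}

\begin{proof}
We first show that $f_0$ is bounded. Choose a splitting $\cT=\cP\oplus\mathcal E\oplus\cP'$ with $\cP'$ totally null and $\mathcal E=(\cP\oplus\cP')^\perp$. Write $s_+=v_1+v_2+v_3$ accordingly. As $s_+$ is null, $|v_2|^2\leq C|v_3|$. By \eqref{conn}, the derivative of $s_+$ modulo $\cP$ has kernel $TZ$ along $Z$, so $|v_2|+|v_3|\geq c\,{\rm dist}(\cdot,Z)$. Hence $|A(s_+)|\geq c\,{\rm dist}(\cdot,Z)^2$.

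We can thus choose $Y\in\cP$ with $\langle s_+,Y\rangle=1$ and $|Y|\leq C\,{\rm dist}(\cdot,Z)^{-2}$. Orthogonalisation completes $s_+,Y,A(s_+)$ to an adapted frame of scale $1$, bounded by a negative power of ${\rm dist}(\cdot,Z)$. By Lemma~\ref{wand}, $R$ vanishes to infinite order along $Z$. So $f_0$ is bounded.

The invariant metric $f_0^2g$ on $\{f_0>0\}$ therefore has finite volume. Poincar\'e recurrence on the ${\rm SO}(m)$-bundle $\{\lambda f_0=1\}/\exp\fg^1$ gives a dense set of recurrent frames in $\{\lambda f_0=1\}$. By \eqref{comm} recurrence spreads along the leaves of $\fg^{-1}$, which proves density in $\hat S$. Since $Q$ acts properly, the $\sA$-components of the $\beta_i$ are unbounded. So recurrent frames do not lie over wandering points.
\end{proof}

\section{Local symmetries}\label{S5}

By an {\it invariant} we mean a smooth function $F$ on an $\exp\fa$-invariant open subset of $\hat M$, such that $\sA F=0$ and $\beta\mapsto F(\hat x\exp\beta)$ is a polynomial on $\fa$ of degree bounded independently of $\hat x$. The components of $\kappa$ are invariants. Since $\sA$ is central and ${\rm ad}\,\fa$ is nilpotent, the derivative of an invariant along a constant field is an invariant. By \eqref{comm}, so is $F\circ\Psi$. This last property is our reason for admitting more functions than the derivatives of $\kappa$.

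Let $\cK_{\hat x}\subset T_{\hat x}\hat M$ be the common kernel of the differentials of all invariants defined at $\hat x$. Put
\[
\fk=\omega(\cK),\qquad\fk_L=\fk\cap\fg^{-1},\qquad\fb=\fk\cap\fa.
\]
Note that $\sA\in\fb$. The maps $\Psi$ preserve $\cK$ and the distributions $\fg^{-1}$, $\fa$ and $\fa\cap\fh$. So the dimensions of $\fk$, $\fk_L$, $\fb$ and $\fb\cap\fh$ are constant over each leaf of $V^\perp$. They are also upper semicontinuous. Minimising them successively, we obtain a non-empty saturated open set $\Omega\subset S$ over which all four are constant.

\begin{lemma}\label{sym}
On $\hat\Omega$ the following statements hold.
\begin{enumerate}\itemsep=0pt
\item $\cK$ is smooth and integrable. Along each leaf $N$ of $\cK$ the space $\fk$ is constant, and it is a Lie algebra of vector fields on $N$.
\item The bracket of a constant field with a section of $\cK$ is a section of $\cK$.
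\item The connection on $T\hat M$ defined by $\hat\nabla_\xi=[\xi,\cdot]$ for constant $\xi$ is flat on $\cK$.
\item A trajectory in $\hat M$ of $\xi\in\fk_L$ which starts in $N$ stays in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $\cK=\ker dF$ for a submersion $F$ whose components are invariants. For constant $\xi$, the function $\xi F$ is constant on the local fibres of $F$. This proves (1) and (2). The curvature of $\hat\nabla$, applied to a vector $w$, is the derivative of $\kappa$ along $w$, which gives (3). In (4) the trajectory stays in $\hat\Omega$, as $\Omega$ is saturated. At a first exit from $N$ we would still have $\xi\in\fk$ by continuity. So the trajectory would lie in a single leaf near that time, a contradiction.
\end{proof}

The following completeness property is the main step.

\begin{proposition}\label{complete}
Let $f$ be a smooth positive function on an open set $\Omega'\subset\Omega$. Assume that $\hat\Omega'$ is a union of leaves of $\cK$, on each of which $\lambda f$ is constant. Then on every such leaf all fields $\xi\in\fk_L$ are complete.
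\end{proposition}

\begin{proof}
Suppose that some trajectory has finite forward lifetime. We shall find balls of fixed radius in $\Omega'$ on which $f$ is arbitrarily small. Distances in $\hat M$ refer to the parallelism $\omega$.

{\it Step 1. Choice of the trajectory.} On a small compact ball about its initial point $\hat x_1$, extend $\xi$ to a smooth map $\xi(\hat z)\in\fk_L(\hat z)$ which is constant on the local leaves of $\cK$. Let $\psi^s(\hat z)$ be the trajectory of the constant field $\xi(\hat z)$ from $\hat z$. Its lifetime $T(\hat z)$ is lower semicontinuous. For large $L$, the function $T+L\,d(\cdot,\hat x_1)$ attains its minimum at an interior point $\hat x_0$. Then
\begin{equation}\label{cone}
T(\hat z)\geq T(\hat x_0)-L\,d(\hat z,\hat x_0).
\end{equation}
Put $\hat x(s)=\psi^s(\hat x_0)$, and from now on let $\xi=\xi(\hat x_0)=e^-+\xi_0$ with $\xi_0\in\fg^0$. The fields in $\fg^0$ are complete, so $e\neq0$, and we may assume $|e|=1$.

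Let $J(s,\hat z)$ be the matrix of $d\psi^s$ in the parallelism. It solves
\[
\partial_sJ=d\xi+\big(\kappa(\xi(\hat z),\cdot)-{\rm ad}\,\xi(\hat z)\big)J,\qquad J(0,\hat z)={\rm id},
\]
where $d\xi$ is the differential of $\hat z\mapsto\xi(\hat z)$. The coefficients do not depend on $s$ and are constant on local leaves. For small $s$ the flow property thus makes $J(\cdot,\hat z)$ a one-parameter group, and by analyticity this holds for all $s$. Hence $J$ and $J^{-1}$ are uniformly bounded for $0\leq s\leq T(\hat x_0)$.

We claim that there is $c_1>0$ with the following property, for all sufficiently small $\delta$ with $6\delta\leq s\leq T(\hat x_0)-\delta$.
\begin{itemize}
\item[$(*)$] Let a path from $\hat x(s)$ have velocity $-ae^-+\eta$ modulo $\sA$, where $a\geq0$, $\int a\leq6\delta$ and $\int|\eta|\leq c_1\delta$. Then it lies in $\hat\Omega'$, and $\lambda f\leq C$ on it.
\end{itemize}
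Indeed, we remove the $\sA$-term by the flow, and then multiply the path on the right by $\exp(-\xi_0\int_0^ta)$. This changes $\lambda f$ by a bounded factor. The new velocity is $-a\xi+\tilde\eta$ with $\int|\tilde\eta|\leq3c_1\delta$. Lift the new path in the form $\psi^{s-\int_0^ta}(\hat z(t))$ with $\hat z(0)=\hat x_0$. Then $|\hat z'|\leq C|\tilde\eta|+Ca\,d(\hat z,\hat x_0)$, and Gronwall's inequality gives $d(\hat z,\hat x_0)\leq Cc_1\delta$. For small $c_1$, \eqref{cone} yields $T(\hat z)\geq s+\delta/2$, so the lift exists throughout. As $\psi^s$ preserves $\lambda f$, this proves $(*)$.

{\it Step 2. Avoiding $Z$.} Choose a $1$-form $\vartheta$ on $M$ with spacelike kernel which is closed near $Z$. Near $Z$ it can be pulled back from $Z$ along a tubular neighbourhood with spacelike fibres. Since $\vartheta(V)\neq0$ on $M^*$, we can solve for $v(s)$, $v(0)=0$, so that the projection $y(s)$ of $\hat y(s)=\Fl^{v(s)}\hat x(s)$ satisfies $\vartheta(y')=0$. Let $[0,T)$, $T\leq T(\hat x_0)$, be the maximal interval of this solution. We have $|y'|\leq C\lambda$. We show that $y$ stays in a compact subset of $M^*$.

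Consider the manifold
\[
\check M=\{(y,l):\ y\in M,\ l\in\cP_y,\ \langle l,s_+\rangle=0,\ l\notin\RR s_+\}
\]
of dimension $m+3$, with the smooth function $\lambda$ given by $A(s_+)=\lambda l$. As $R$ annihilates $A(s_+)$, it annihilates $l$. So the $\nabla$-horizontal vectors tangent to $\check M$ form an integrable distribution. Near the three-dimensional preimage $\check Z$ of $Z$ we intersect it with $\ker\vartheta$. This gives a foliation by spacelike $m$-dimensional leaves, transverse to $\check Z$.

Along a curve in such a leaf, $\lambda=\langle s_+,Y\rangle$ with $Y$ parallel and $A=Y\wedge l$. At $\check Z$ we can take $Y\in\RR s_+$. By \eqref{conn}, the restriction of $\lambda$ to the leaf has a critical zero there, with Hessian a non-zero multiple of $g$. In inverted normal coordinates $x$, a constant multiple of $\lambda^{-2}g$ is therefore $\delta_{ij}+O(|x|^{-1})$, with Christoffel symbols $O(|x|^{-2})$. On an end $\{|x|\geq r_0\}$ this metric is complete, and the Hessian of $|x|^2$ is at least the metric. Since $y$ avoids $M_\varepsilon$, the points $(y,l/|l|)$ stay in a compact subset of $\check M$. So $r_0$ can be chosen uniformly for all ends which concern us.

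Multiplying $l(s)$ by an exponential in $s$ makes it parallel, so near $Z$ the curve $y$ runs in these leaves. On a leaf, $w\mapsto\nabla_w(s_+/\lambda)$ identifies $\lambda^{-2}g$ with the metric of $\cP^\perp/\cP$. Because $Rs_+=0$, it identifies the Levi-Civita connection with $\nabla$. As $\xi$ is constant, the speed of $y$ for $\lambda^{-2}g$ is bounded above and below, and its geodesic curvature is bounded. Hence, on arcs with parameters tending to $T$, the product of length and maximal geodesic curvature tends to $0$. This product is scale invariant.

Suppose that $y$ accumulates at $Z$. A curve of finite length cannot escape to infinity in a single end. So there are excursions into ends on which $|x|$ has interior maxima $r_i\to\infty$, at times tending to $T$. At such a maximum the geodesic curvature is at least $c/r_i$, by the Hessian bound. The arc from there back to $|x|=r_0$ has length at least $cr_i$. This is a contradiction.

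{\it Step 3. Growth of the frame.} On $M^*$ put $l_0=A(s_+)$. Choose a section $Y_0$ of $\cP$ with $\langle s_+,Y_0\rangle=1$, and a complement $\mathcal E_0$ of $l_0$ in $\cP^\perp\cap s_+^\perp$. The frame $\hat y(s)$ has the form
\begin{equation}\label{frame}
l=l_0/\lambda,\qquad Y=\lambda Y_0+bl,\qquad E_i=E^0_i+\mu_il,
\end{equation}
with $E^0_i$ orthonormal in $\mathcal E_0$. Its velocity is $\xi$ modulo $\sA$. So $\nabla l=O(1)l$ and $\nabla Y=O(1)Y+O(1)l$, and $\nabla E_i+e_iY$ is a combination of $l$ and the $E_j$ with constant coefficients.

Let $\ell$ be the linear form on $\cP^\perp$ with $\ell(l_0)=1$ which annihilates $Y_0$ and $\mathcal E_0$. We differentiate $\lambda\ell(l)=1$, $\lambda\ell(Y)=b$ and $\lambda\ell(E_i)=\mu_i$, using $|\nabla_{y'}\ell|\leq C\lambda$. The first equation gives $(\nabla(\lambda\ell))(l)=O(1)$, and we obtain
\begin{equation}\label{ode}
\lambda'=O(\lambda+\lambda^2),\qquad b'=O(1+|b|+\lambda^3),\qquad\mu'=-be+O(1+|\mu|+\lambda^2).
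\end{equation}
If $\lambda$ were bounded, then so would be $1/\lambda$, $b$, $\mu$ and $v'$. Both $\hat x$ and $v$ would then extend beyond $T$. So $\lambda$ is unbounded. With $\delta=T-s$, the first equation in \eqref{ode} gives $\lambda\geq c/\delta$ for small $\delta$.

Write $\mu=\mu_\parallel e+\mu_\perp$ with $\mu_\perp\perp e$. For a constant $\Lambda\geq1$ put $\Phi=|\mu_\parallel|+\Lambda(|\mu_\perp|+\lambda)$. For almost all $s$ near $T$,
\[
\Phi'\leq-\sgn(\mu_\parallel)\,b+C\Lambda(\lambda^2+\Phi).
\]
Since $\Phi\sqrt\delta\to\infty$, there are such times arbitrarily near $T$ with $\Phi'\geq\Phi/(2\delta)$. At these times, once $C\Lambda\leq1/(6\delta)$, we have
\begin{equation}\label{alt}
{\rm(i)}\quad\Phi\leq6C\Lambda\delta\lambda^2\qquad\text{or}\qquad{\rm(ii)}\quad\mu_\parallel b<0\ \text{ and }\ \Phi\leq6\delta|b|.
\end{equation}

{\it Step 4. The balls.} Fix such a time $s$, and freeze $\lambda,b,\mu$ at their values there. Let $\pm$ be the sign of $b$, with either choice if $b=0$. Consider the unit speed geodesics $\gamma:[0,t_1]\to M$ of the auxiliary metric with $\gamma(0)=y(s)$ and $\pm g(\gamma'(0),V)\geq c_0$. For small fixed $c_0$ and $t_1$, their union contains a ball whose radius is independent of $s$.

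Transport $Y,l,E_i$ parallel along $\gamma$, and put
\[
\sigma=\langle s_+,Y\rangle,\qquad u=\langle s_+,l\rangle/\sigma,\qquad x_i=\langle s_+,E_i\rangle/\sigma .
\]
Define $\sigma_0,u_0,x_0$ in the same way from the parallel transports of $Y_0,l_0,E_i^0$. For small $t_1$ we have $\sigma_0\geq\frac12$, $c\leq\pm u_0'\leq C$ and $|x_0'|\leq C$, uniformly in $s$. Put $\Delta=\lambda^2+bu_0\geq\lambda^2$. By \eqref{frame},
\[
\sigma=\sigma_0\Delta/\lambda\geq\lambda/2,\qquad u=u_0/\Delta,\qquad x=\mu u+\lambda x_0/\Delta .
\]
Thus $\pm u$ is increasing, and $|u|\leq\min(Ct_1\lambda^{-2},|b|^{-1})$. Since $|bx_0|\leq C\Delta$, we also have $|(\lambda x_0/\Delta)'|\leq C/\lambda\leq C\delta$.

The tractors $Y$, $l-uY$, $E_i-x_iY$ determine a path of adapted frames from $\hat y(s)$ over $\gamma$. It has scale $\sigma$ and velocity $u'\sU+(x')^-$ modulo $\sA$. Write this velocity as $-ae^-+\eta$, with $a=0$ in case (i) and $a=-\mu_\parallel u'\geq0$ in case (ii). Then \eqref{alt} gives
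\[
\int a\leq6\delta,\qquad\int|\eta|\leq C(\Lambda t_1+\Lambda^{-1})\,\delta ,
\]
with $C$ independent of $\Lambda$ and $t_1$. We choose first $\Lambda$ large and then $t_1$ small, so that $(*)$ applies to the image of this path under $\Fl^{-v(s)}$. It shows that $\gamma$ lies in $\Omega'$ and that $f\leq C/\sigma\leq C\delta$ on $\gamma$.

Now let $s\to T$ along a sequence of such times. As $M$ is compact, some point lies in infinitely many of the balls. This point belongs to $\Omega'$ and has $f=0$, a contradiction.
\end{proof}

We recall Lie's theorem on actions on the line. Let $K$ be the simply connected group of $\fk$, and let $\fk_0$ be the largest ideal of $\fk$ contained in $\fk_L$. If $\fk_L$ has codimension one, then its connected subgroup $K_L$ is closed and simply connected, and $K/K_L\cong\RR$. The algebra $\fk/\fk_0$ acts on this line by translations, by affine fields, or as $\mathfrak{sl}(2,\RR)$ on the universal cover of $\RR P^1$. In particular, for $\xi\in\fk\setminus\fk_L$ and with brackets taken in $\fk$,
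\begin{equation}\label{lie}
\fk_0=\{\eta:\ \eta,\ [\xi,\eta],\ [\xi,[\xi,\eta]]\in\fk_L\}.
\end{equation}

\begin{lemma}\label{dev}
Let $\fk_L$ be complete on a leaf $N$. Then the developing map $\tilde N\to K$ is injective. Its image is $K$ if $\fk_L=\fk$, and otherwise it is the preimage of an open interval $I\subset K/K_L$. In particular, $N$ is an open subset of $\Gamma\backslash K$ for a discrete subgroup $\Gamma$.
\end{lemma}

\begin{proof}
The group $K_L$ acts on $\tilde N$, and the developing map is an equivariant local diffeomorphism. So the action is free and proper. The quotient is a point or a connected Hausdorff $1$-manifold. In the second case its local diffeomorphism to $K/K_L\cong\RR$ is injective.
\end{proof}

\section{Conformal flatness}\label{S6}

On $\hat\Omega$ we have either $\fb\subset\fh$ everywhere or $\fb\not\subset\fh$ everywhere. To exclude the first case we use two classical facts (cf.\ \cite[Theorem 8.16 with its proof, and Theorem 2.1]{Rag}).
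\begin{itemize}\itemsep=0pt
\item (Zassenhaus, Kazhdan--Margulis) The Lie algebra of any Lie group has a neighbourhood $\mathcal U$ of $0$ such that, for every discrete subgroup $\Gamma$, the set $\mathcal U\cap\exp^{-1}\Gamma$ generates a nilpotent subalgebra.
\item (Malcev) A discrete subgroup of a simply connected nilpotent group is cocompact if it lies in no proper connected subgroup.
\end{itemize}
The contraction in the next proof is the device behind Auslander's theorem (cf.\ \cite[Theorem 8.24]{Rag}).

\begin{lemma}\label{nil}
Let $\Gamma$ be a discrete subgroup of a simply connected Lie group $K$. Let $\fn$ be a nilpotent ideal of $\fk$, and $\fb$ an abelian ideal of $\fn$. Assume that $\Gamma\exp\beta_i\to\Gamma$ in $\Gamma\backslash K$, where $\beta_i\to\infty$ in $\fb$. Then the flow of some $\beta\in\fb\setminus\{0\}$ has recurrent points arbitrarily close to the base point.
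\end{lemma}

\begin{proof}
Write $\exp\beta_i=\gamma_i\epsilon_i$ with $\gamma_i\in\Gamma$ and $\epsilon_i\to1$. The normal subgroup $H=\exp\fn$ is closed and simply connected. For small $\zeta\in\fk$ we have $\exp(\zeta+\fn)=\exp(\zeta)H$. This follows by induction along the lower central series of $\fn$, since $(1-e^{-{\rm ad}\,\zeta})/{\rm ad}\,\zeta$ is invertible. Hence $\gamma_i=\exp\eta_i$ for large $i$, with $\eta_i\to0$ modulo $\fn$.

By Ado's theorem, $\fk$ has a faithful module $E$ on which $\fn$ acts nilpotently. The homomorphism $K\to{\rm GL}(E)\times K/H$ is injective and proper, so the image of $\Gamma$ is discrete. The flag $E\supset\fn E\supset\fn^2E\supset\cdots$ is $\fk$-invariant. Conjugation by a block scalar matrix brings any finitely many $\eta_i$ arbitrarily close to their block diagonal parts, and these tend to $0$ as $i\to\infty$. So there is $i_0$ such that any finitely many $\eta_i$ with $i\geq i_0$ can be conjugated into $\mathcal U$ simultaneously. Hence the $\eta_i$, $i\geq i_0$, generate a nilpotent subalgebra $\fs$.

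By Malcev's theorem, the $\fs$-orbit of the base point is the image of a compact nilmanifold. Every element of $\fs$ has a dense set of recurrent points in this orbit. It remains to show $\fs\cap\fb\neq0$.

Choose $\zeta_i\to0$ in $\fs$ with $\zeta_i\equiv\eta_i$ modulo $\fn$. Then $\gamma_i\exp(-\zeta_i)=\exp\nu_i$ with $\nu_i\in\fs\cap\fn$, and $\exp\nu_i=\exp(\beta_i)h_i$ with $h_i\to1$ in $H$. Since $\fb$ is an abelian ideal of $\fn$, the Campbell--Hausdorff series of this product is affine in $\beta_i$. Thus $\nu_i=\beta_i+o(|\beta_i|)$, and any limit point of $\beta_i/|\beta_i|$ lies in $\fs\cap\fb$.
\end{proof}

\begin{proposition}\label{A}
The case $\fb\subset\fh$ is impossible.
\end{proposition}

\begin{proof}
The set $\Omega'=\Omega\cap\{f_0>0\}$ is non-empty, since $\Omega\subset S$ is saturated. Proposition~\ref{complete} applies to it with $f=f_0$. Let $\hat x\in\hat\Omega'$ be recurrent, and let $N\subset\Gamma\backslash K$ be its leaf, with base point $\hat x$.

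Near $\hat x$ write $\cK=\ker dF$, where the components of $F$ are invariants. After adding their derivatives along $\fa$, the map $F$ is equivariant for a unipotent representation of $\exp\fa$. The stabiliser of $F(\hat x)$ is $\exp\fb$, and orbits of unipotent groups are closed. So $\hat x\exp\beta_i\to\hat x$ forces $\beta_i\to0$ modulo $\fb$. We may therefore take $\beta_i\in\fb$, and then the convergence holds in $N$.

We have $\fb\subset\fk_0$. This is trivial if $\fk_L=\fk$. Otherwise it follows from \eqref{lie}, because $\kappa(\fb,\cdot)=0$, $\fh$ is an ideal of $\fg$, and $\kappa$ has values in $\fg^{-1}$. Thus $\fb$ is an abelian ideal of $\fk_0$. It lies in the nilradical $\fn$ of $\fk_0$, which is an ideal of $\fk$. By Lemma~\ref{nil}, the flow of some non-zero $\beta=t\sA+\mu^+\in\fb$ has a recurrent point in $N$. Lemma~\ref{norec} shows that $\mu\neq0$.

Extend $\mu^+$ to a local section of $\fk\cap\fg_1$, which has constant rank, and bracket it with $\sU$. By Lemma~\ref{sym} and \eqref{br}, $\fk$ contains an element $\xi\in\mu^-+\fg_1$. This field is complete on $N$, and $[\xi,\beta]=|\mu|^2\sA$. By \eqref{comm}, its flow at time $t/|\mu|^2$ conjugates the flow of $\beta$ to that of $\mu^+$. The latter has no recurrent point, since $Q$ acts properly.
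\end{proof}

\begin{proposition}\label{B}
The case $\fb\not\subset\fh$ is impossible.
\end{proposition}

\begin{proof}
Now $\cK$ has local sections of the form $\mu^++\sB$. We shall construct an invariant which they do not annihilate.

The first bracket of such a section with $\sU$ is $-\sD$ modulo $\fh$, and the second is $-2\sU$ modulo $\fg^{-1}$. So $\fk$ contains an element $\xi\equiv\sU$ modulo $\fg^{-1}$. Bracketing twice with $\xi$ shows in the same way that $\mu^++\sB$ induces a field on $K/K_L$ with a zero of order exactly two. Hence $\fk/\fk_0\cong\mathfrak{sl}(2,\RR)$ everywhere on $\hat\Omega$.

Put $r=\min\{|\mu|:\mu^++\sB\in\fk\}$. The function $r^2$ is smooth. By Lemma~\ref{sym}(2), $r$ is unchanged by $\exp\fa$ and ${\rm SO}(m)$, and $r(\hat x\exp t\sD)=e^tr(\hat x)$. So $r^2$ is an invariant, and on $\{r>0\}$ we have $1/r=\lambda f$ for a function $f$ on the base. Thus Proposition~\ref{complete} and Lemma~\ref{dev} apply to all leaves in $\{r>0\}$.

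This set is dense in $\hat\Omega$. Otherwise $\sB\in\fk$ on an open set, and \eqref{br} gives $\fb=\fa$ there, hence on all of $\hat\Omega$. Then $\sD=[\sB,\sU]\in\fk$ on $\hat\Omega$. But $\sD$ does not annihilate the invariant $|\kappa_j|^2$ where $f_0>0$.

By Lemmas~\ref{wand} and~\ref{rec}, $\Omega$ is a proper saturated open subset of the connected manifold $M^*$. So the foliation $\fg^{-1}$ has a chart, a cube with transverse coordinate $u\in(-1,1)$, such that $\{u>0\}$ lies in $\hat\Omega$ and $\{u=0\}$ is disjoint from $\hat\Omega$. By Lemma~\ref{sym}(3), $\cK$ is trivialised on $\{u>0\}$ by $\hat\nabla$-parallel vector fields $\zeta$. They extend smoothly to $u=0$ by parallel transport, because $\hat\nabla$ is defined on all of $\hat M$. They commute with the constant fields, so they project to fields $a(u)\partial_u$. On each leaf of $\cK$ they develop to the right-invariant fields of $K$. Their projections therefore form the algebra $\mathfrak{sl}(2,\RR)$ of a projective structure on $(0,1)$.

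The Wronskian of three vector fields on an interval does not depend on the coordinate. For a basis of our algebra it is a non-zero constant, as one sees in a projective coordinate. By continuity it is non-zero at $u=0$, so some $\zeta$ has $a(0)<0$. Its flow extends the projective structure to $u=0$. Let $\chi(u)$ be a projective coordinate for small $u>0$ with a pole at $u=0$.

There is a non-empty open set $O\subset\{r>0\}$ in the domain of $\chi$ from which the trajectories of $\zeta$ reach $u=0$ in finite time. Let $\hat x\in O$, with leaf $N$, and let $s_0$ be this time. The trajectory develops to $\exp(s\zeta)$ and has no limit in $N$ as $s\to s_0$. By Lemma~\ref{dev}, $\exp(s_0\zeta)K_L$ is an endpoint of $I$.

The germ of $\chi$ at $\hat x$ thus has an intrinsic description, up to affine changes. It is constant on the leaves of $\fg^{-1}$, and on $N$ it is a projective coordinate of $K/K_L$ with a pole at this endpoint. Which endpoint is meant is fixed by the co-orientation given by $\sU$. The group $\exp\fa$ preserves this description. So the translates of $\chi|_O$ agree locally up to affine changes, and
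\[
F=\sU\sU\chi/\sU\chi
\]
is a well-defined smooth function on $O\exp\fa$.

Since $\fg^{-1}$ annihilates $\chi$, \eqref{br} shows that $\sA$, $\sB$ and all $e^\pm$ annihilate $\sU\chi$, and that $\sD\sU\chi=-2\sU\chi$. It follows that $\sA F=e^+F=0$ and $\sB F=-2$. So $F$ is an invariant with $(\mu^++\sB)F\neq0$, contrary to the definition of $\cK$.
\end{proof}

Propositions~\ref{A} and~\ref{B} refute the assumption $\kappa\not\equiv0$. Together with Propositions~\ref{local} and~\ref{cyl}, this proves the following.

\begin{theorem}\label{Th}
Let $(M^n,g)$, $n\geq3$, be a smooth, connected, time-oriented Lorentzian spin manifold, and let $\phi\not\equiv0$ be a conformal Killing spinor on $M$ with a zero.
\begin{enumerate}\itemsep=0pt
\item If $M$ is compact, then $g$ is conformally flat.
\item If the zeros of $\phi$ are isolated, then $g$ is conformally flat on a neighbourhood of each of them. If moreover $M$ is compact, then its universal cover is conformally equivalent to the Einstein cylinder $\RR\times S^{n-1}$.
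\end{enumerate}
\end{theorem}

\begin{remark}
Compactness is needed in the first statement, and local flatness fails for null geodesics of zeros, in every dimension. Non-flat examples for conformal vector fields are due to Frances \cite[Section 6]{F07}. For completeness we give one which carries a spinor.

On $\{(a,b,z)\in\RR^2\times\RR^m:|b|<\frac14\}$ let $g_0=2\,da\,db+|dz|^2$ and $q=2ab+|z|^2$. For $q\neq0$ put $(u,v,x)=(a,b,z)/q$. Let $H=\chi(u)e^{-|x|^2}$, where $\chi$ is smooth, supported in $[-1,1]$, and $\chi(0)=1$. We set
\[
g=g_0+q^2H\,du^2=q^2\big(2\,du\,dv+H\,du^2+|dx|^2\big).
\]
As $|z|^2=q(1-2ub)$, we have $q>0$ and $|x|^2\geq1/(2q)$ on the support of $H$. So $g$ extends smoothly across $q=0$. The same holds for the bundle isometry ${\rm id}-\frac12H\,du\otimes\partial_v$ from $g_0$ to $g$, which identifies the spinor bundles.

Let $\phi=(a,b,z)\cdot\phi_0$, where $\phi_0\neq0$ is constant and $\partial_b\cdot\phi_0=0$. On $q>0$ the inversion turns $\phi$ into a constant spinor annihilated by $\partial_v$. This spinor stays parallel for the pp-wave $q^{-2}g$, whose connection form has values in $\partial_v\wedge\RR^m$. On $q<0$ we have $g=g_0$. By continuity $\phi$ is a conformal Killing spinor for $g$, and its zero set is the $b$-axis. Every zero is a limit of points with $u=0$. There $g$ is not conformally flat, because $H$ is not locally a quadratic polynomial in $x$.
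\end{remark}

\begin{remark}
The description of the universal cover also requires isolated zeros. From the space of null rays in $\RR^{2,n}$ remove the two circles given by the $(\pm1)$-eigenspaces of $\sD$. The group generated by $\exp\sD$ acts freely, properly and cocompactly on the rest (cf.\ \cite{F05}). A non-zero spinor of $\RR^{2,n}$ annihilated by $Y$ and $l$ is fixed by $\exp\sD$. It defines a conformal Killing spinor on the quotient, which vanishes at the remaining rays in ${\rm span}(Y,l)$. The developing map of this compact manifold is not surjective.
\end{remark}

\end{document}
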